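\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\idd}{\mathrm{idd}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\Sq}{\mathrm{CommSq}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Retr}{\mathrm{Retr}}
\newcommand{\tm}{\mathrm{tm}}
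\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\tr}{\mathbin{\downarrow}}
\newcommand{\pre}{\mathbin{\scriptstyle\square}}
\newcommand{\ext}[1]{\langle #1\rangle}

\title{A Short Proof of Split Comprehension\\ for 2-Coherent Internal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{wild category with families} (wild cwf) is a model of dependent type theory, defined inside type theory, whose components need not be sets.
Chen proved that substitution in a 2-coherent wild cwf is given by pullback, and that these pullbacks are coherently split when the category of contexts is set-level or univalent.
We give a short proof of these results by representing each commuting square on a display map, including its 2-cell, by one of its legs together with a term.
All reasoning about coherence then reduces to three brief calculations with equalities of types.
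The proof needs no general theory of pullbacks, and no coherence for either the category of contexts or context extension.
It also gives a necessary and sufficient condition for splitting.
\end{abstract}

\section{Introduction}

\subsection{Split comprehension}

The models of dependent type theory can be organized around terms, as in Dybjer's \emph{categories with families} (\emph{cwfs})~\cite{dybjer}, or around pullbacks of display maps, as in Jacobs' \emph{comprehension categories}~\cite{jacobs}.
To pass from the first description to the second one has to answer the question
\begin{center}\emph{Why is substitution in types a functorial choice of pullbacks?}\end{center}
When substitutions, types and terms form sets, the answer is classical.
It is sketched by Hofmann~\cite[\S3]{hofmann}, and it is especially transparent in Awodey's natural models~\cite{awodey}.
Ahrens, Lumsdaine and Voevodsky~\cite[\S3]{alv} prove it in univalent foundations, where they characterize the lift of a substitution by its effect on the generic term.

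\subsection{Split comprehension in homotopical type theory}

Without uniqueness of identity proofs, the model given by a universe falls outside this account.
Kraus~\cite{kraus} considers \emph{wild} cwfs, which have no truncation conditions, and goes on to define \(\infty\)-cwfs in two-level type theory.
In a wild cwf the commutativity of a square is data, and so comparing two squares involves an equality between equalities of substitutions.

Chen~\cite{chen} carries out these comparisons in plain homotopical type theory.
He calls a wild cwf \emph{2-coherent} if it has
\begin{enumerate}
\item[(A)] triangle and pentagon coherators for its category of contexts,
\item[(B)] triangle and pentagon coherators for substitution in types, and
\item[(C)] two coherators for context extension.
\end{enumerate}
In such a cwf the canonical substitution squares are pullbacks~\cite[Theorem 6.1.2]{chen}, and they respect identities and composition~\cite[Corollary 6.2.5, Lemma 6.2.6]{chen}.
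His main theorem says that if the category of contexts is set-level or univalent, then the cwf is \emph{coherently split}: the types of these two functoriality laws are contractible~\cite[Theorem 6.2.7]{chen}.

The proof constructs the equalities between 2-cells by hand.
It rests on a theory of pullbacks in wild categories, including pasting and uniqueness~\cite[\S3]{chen}, and on a computation rule for equalities of extended substitutions~\cite[\S5]{chen}.
The composition law is then obtained by filling a diagram with eighteen coherence cells.

We know of no other proof for untruncated models.
In related work, Altenkirch, Kaposi and Xie~\cite{akx} let types form groupoids but keep sets of substitutions, and take the functoriality of lifting among their axioms.
Najmaei and van der Weide~\cite{nw} go in the opposite direction, from comprehension categories with a universe to set-valued cwfs.

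\subsection{Contributions}

We prove the pullback theorem, the two functoriality laws and the splitting theorem from (B) alone (Theorems~\ref{thm:pullback}, \ref{thm:functorial} and \ref{thm:split}, and Corollary~\ref{cor:main}).

The starting point is that, in \emph{every} wild cwf, the upper leg and the 2-cell of a square on a display map are together equivalent to a single term (Section~\ref{sec:cwfs}).
Squares can therefore be compared by comparing terms, and no equality between their 2-cells has to be constructed by hand.
We use coherence only to compute the terms of a precomposed square, a pasted square and an identity square (Section~\ref{sec:coherence}).
The first computation gives the pullback property, and the other two give functoriality.
The same equivalence also determines the identity types that occur in the definition of splitting (Section~\ref{sec:comprehension}).

Several ingredients are not new.
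The definitions of wild categories, squares, wild cwfs and splitting are those of~\cite{chen}.
Lemma~\ref{lem:pairs} and its proof are standard, and appear for wild cwfs as~\cite[Lemma 4.3.1]{chen}.
Our map \(\mu\) is the mediating substitution of~\cite[Lemma 6.1.1]{chen}, and an instance of Lemma~\ref{lem:paths}(a) is implicit in the proof given there.
Recognizing a lift by its effect on the generic term follows~\cite{alv}.
What we add is the observation that \(\mu\) is an equivalence before any coherence is assumed, and the derivation of all the results from this fact.
No result of~\cite{chen} is assumed.

\subsection{Assumptions and conventions}

\paragraph{Logical setting.}
We work in intensional Martin-L\"of type theory with function extensionality, and assume neither univalence nor uniqueness of identity proofs.
From~\cite[Chapters 2--4]{hott} we use the algebra of paths and transport, the description of equality in \(\Sigma\)-types, and the following facts.
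Singletons are contractible, and the fibers of a first projection are the members of the family.
Being an equivalence is a proposition, and satisfies two-out-of-three.
Equivalences induce equivalences of identity types, and fiberwise equivalences induce equivalences of total spaces.

\paragraph{Transport.}
Paths are concatenated from left to right, and \(a \tr e\) is the transport of \(a\) along \(e\).
The groupoid laws, their preservation by \(\mathrm{ap}\), and the equation \((a \tr e) \tr e' = a \tr (e \cdot e')\) are used silently.

\section{Wild Categories and Pullbacks}

This section only fixes definitions and notation.

\subsection{Wild categories}

\begin{definition}[Wild categories]
A \emph{wild category} \(\C\) has a type \(\C_0\) of objects, types \(\C(x,y)\) of morphisms, identities \(\id\), a composition written by juxtaposition, and families of equalities
\[ \alpha : (hg)f = h(gf), \qquad \lambda : \id\, f = f, \qquad \rho : f\, \id = f. \]
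An equality \(\gamma\) of morphisms is called a \emph{2-cell}.
Its \emph{whiskerings} \(\gamma * m\) and \(f * \gamma\) are its images under the functions \(g \mapsto gm\) and \(g \mapsto fg\).
\end{definition}

\begin{definition}[Set-level and univalent wild categories]
We call \(\C\) \emph{set-level} if \(\C_0\) and all \(\C(x,y)\) are sets.
For \(f : \C(x,y)\) put
\[ \Sect(f) \defeq \sum_{s : \C(y,x)} (fs = \id), \qquad \Retr(f) \defeq \sum_{r : \C(y,x)} (rf = \id). \]
Transporting \(\id_x\) along \(e : x = y\) gives a morphism \(\idd(e) : \C(x,y)\).
By induction on \(e\) it has the two-sided inverse \(\idd(e^{-1})\), so \(\idd\) is the first component of a map
\[ \mathrm{idtoeqv} : (x = y) \to \sum_{f : \C(x,y)} \Sect(f) \times \Retr(f). \]
We call \(\C\) \emph{univalent} if this map is an equivalence for all \(x\) and \(y\).
\end{definition}

\subsection{Commuting squares and pullbacks}

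\begin{definition}[Commuting squares]
The \emph{commuting squares} with source \(X\) on a cospan \(x \xrightarrow{f} z \xleftarrow{g} y\) form the type
\[ \Sq_{f,g}(X) \defeq \sum_{u : \C(X,x)}\ \sum_{v : \C(X,y)} (fu = gv). \]
We write \(\Sq(f,g) \defeq \sum_{X : \C_0} \Sq_{f,g}(X)\) for the squares with arbitrary source.
\end{definition}

\begin{definition}[Operations on squares]
Let \(\fS \equiv (u,v,\gamma)\) be a square on \((f,g)\), and let \(\fQ \equiv (w,k,\delta)\) be a square on \((h,u)\):
\[\begin{tikzcd}
X' \ar[r,"k"] \ar[d,"w"'] & X \ar[r,"v"] \ar[d,"u"'] & y \ar[d,"g"] \\
x' \ar[r,"h"'] \ar[ur,Rightarrow,"\delta"] & x \ar[r,"f"'] \ar[ur,Rightarrow,"\gamma"] & z.
\end{tikzcd}\]
\begin{itemize}
\item The \emph{precomposition} of \(\fS\) with \(m : \C(Y,X)\) is the square \(\fS \pre m \defeq (um, vm, \gamma \pre m)\) on \((f,g)\), where \(\gamma \pre m \defeq \alpha^{-1} \cdot (\gamma * m) \cdot \alpha\).
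\item The \emph{horizontal pasting} is the square \(\fQ \mid \fS \defeq (w, vk, \delta \mid \gamma)\) on \((fh,g)\), where \(\delta \mid \gamma \defeq \alpha \cdot (f * \delta) \cdot (\gamma \pre k)\).
\item The \emph{identity square} is the square \(\fI_g \defeq (g, \id, \lambda \cdot \rho^{-1})\) on \((\id,g)\).
\end{itemize}
\end{definition}

\begin{definition}[Pullbacks]
A square \(\fS : \Sq_{f,g}(X)\) is a \emph{pullback} if the map
\[ \fS \pre {-} : \C(Y,X) \to \Sq_{f,g}(Y) \]
is an equivalence for every object \(Y\).
\end{definition}

This condition is a proposition.
Hence the identity types of pullbacks on \((f,g)\) may be computed in \(\Sq(f,g)\), and we always do so.

\section{Wild Categories with Families}\label{sec:cwfs}

\subsection{Types, terms and context extension}

\begin{definition}[Wild cwfs]
A \emph{wild cwf} is a wild category \(\C\) of \emph{contexts} and \emph{substitutions}, with a terminal object and the following structure.
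\begin{itemize}
\item \textbf{Types.} There are types \(\Ty\,\Delta\), an operation sending \(A : \Ty\,\Delta\) and \(\sigma : \C(\Gamma,\Delta)\) to \(A[\sigma] : \Ty\,\Gamma\), and families of equalities
\[ \ii : A[\id] = A, \qquad \cc : A[\sigma\tau] = A[\sigma][\tau]. \]
For \(\gamma : \sigma = \sigma'\) and \(e : A = B\), we write \(A[\gamma] : A[\sigma] = A[\sigma']\) and \(e[\sigma] : A[\sigma] = B[\sigma]\) for the equalities given by \(\mathrm{ap}\).
\item \textbf{Terms.} There are types \(\Tm\,A\), an operation sending \(a : \Tm\,A\) and \(\sigma\) to \(a[\sigma] : \Tm\,A[\sigma]\), and families of equalities
\begin{equation}\label{eq:term}
a[\id] = a \tr \ii^{-1}, \qquad a[\sigma\tau] = a[\sigma][\tau] \tr \cc^{-1}.
\end{equation}
\item \textbf{Context extension.} Each \(A : \Ty\,\Delta\) has a context \(\Delta.A\), a \emph{display map} \(\p_A : \C(\Delta.A,\Delta)\) and a \emph{generic term} \(\q_A : \Tm\,A[\p_A]\).
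Each \(\sigma : \C(\Gamma,\Delta)\) and \(a : \Tm\,A[\sigma]\) give a substitution \(\ext{\sigma,a} : \C(\Gamma,\Delta.A)\), and there are families of equalities
\begin{gather}
\beta : \p_A \ext{\sigma,a} = \sigma, \qquad \q_A[\ext{\sigma,a}] = a \tr (A[\beta]^{-1} \cdot \cc), \label{eq:beta}\\
\ext{\p_A,\q_A} = \id, \qquad \ext{\sigma,a}\,\tau = \ext{\sigma\tau,\ a[\tau] \tr \cc^{-1}}. \label{eq:eta}
\end{gather}
\end{itemize}
\end{definition}

Terms are always transported in the family \(\Tm\).
Induction on \(e : A = B\) gives
\begin{equation}\label{eq:transport}
(a \tr e)[\sigma] = a[\sigma] \tr e[\sigma].
\end{equation}

\begin{definition}[Substitution squares]
The \emph{lift} of \(\sigma : \C(\Gamma,\Delta)\) at \(A : \Ty\,\Delta\) is
\(\sigma^{.A} \defeq \ext{\sigma \p_{A[\sigma]},\ \q_{A[\sigma]} \tr \cc^{-1}}\).
The \emph{substitution square} is \(\fP_{\sigma,A} \defeq (\p_{A[\sigma]}, \sigma^{.A}, \beta^{-1})\):
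\[\begin{tikzcd}
\Gamma.A{[\sigma]} \ar[r,"\sigma^{.A}"] \ar[d,"\p"'] & \Delta.A \ar[d,"\p"] \\
\Gamma \ar[r,"\sigma"'] \ar[ur,Rightarrow,"\beta^{-1}"'] & \Delta.
\end{tikzcd}\]
\end{definition}

\subsection{The term of a square}

In this subsection \(\C\) is an arbitrary wild cwf, \(\sigma : \C(\Gamma,\Delta)\) and \(A : \Ty\,\Delta\).

\begin{lemma}[Pairing]\label{lem:pairs}
For every context \(X\), the map
\[ \ext{-,-} : \Big(\sum_{f : \C(X,\Delta)} \Tm\,A[f]\Big) \to \C(X,\Delta.A) \]
is an equivalence, with inverse \(v \mapsto (\p v,\ \q[v] \tr \cc^{-1})\).
\end{lemma}
\begin{proof}
By \eqref{eq:eta}, \(\ext{\p v,\ \q[v] \tr \cc^{-1}} = \ext{\p,\q}\,v = \id\,v = v\).
By \eqref{eq:beta}, we have \(\beta : \p\ext{f,a} = f\) and \((\q[\ext{f,a}] \tr \cc^{-1}) \tr A[\beta] = a\), which together identify the other composite at \((f,a)\) with \((f,a)\).
\end{proof}

\begin{definition}[The action of a square on types]
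For a square \((u,v,\gamma)\) on a cospan \((f,g)\) with codomain \(\Delta\), put
\[ A\{\gamma\} \defeq \cc^{-1} \cdot A[\gamma] \cdot \cc \ :\ A[f][u] = A[g][v]. \]
\end{definition}

This notation applies to any 2-cell between two composites.
It depends on how the two sides are factored, and we always use the outermost composition as written.

\begin{definition}[The term of a square]
For \(\fS \equiv (u,v,\gamma) : \Sq_{\sigma,\p_A}(X)\), put
\begin{align*}
\tm(\fS) &\defeq \q_A[v] \tr A\{\gamma\}^{-1} \ :\ \Tm\,A[\sigma][u], \\
\mu(\fS) &\defeq \ext{u, \tm(\fS)} \ :\ \C(X, \Gamma.A[\sigma]).
\end{align*}
\end{definition}

\begin{lemma}[Squares are determined by their terms]\label{lem:mu}
For every context \(X\), the map \(\mu : \Sq_{\sigma,\p_A}(X) \to \C(X,\Gamma.A[\sigma])\) is an equivalence.
Moreover \(\tm(\fP_{\sigma,A}) = \q_{A[\sigma]}\), and so \(\mu(\fP_{\sigma,A}) = \id\).
\end{lemma}
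\begin{proof}
Fix \(u : \C(X,\Gamma)\), and consider the equivalences
\[ \sum_{v : \C(X,\Delta.A)} (\sigma u = \p v)
\ \simeq\ \sum_{f : \C(X,\Delta)} \Tm\,A[f] \times (\sigma u = f)
\ \simeq\ \Tm\,A[\sigma u]
\ \simeq\ \Tm\,A[\sigma][u]. \]
The first comes from Lemma~\ref{lem:pairs}, and sends \((v,\gamma)\) to \((\p v,\ \q[v] \tr \cc^{-1},\ \gamma)\).
The second contracts a singleton, and sends \((f,a,\gamma)\) to \(a \tr A[\gamma]^{-1}\).
The third is transport along \(\cc\).
Their composite sends \((v,\gamma)\) to
\[ \q[v] \tr (\cc^{-1} \cdot A[\gamma]^{-1} \cdot \cc) = \tm(u,v,\gamma). \]
Summing over \(u\) and applying Lemma~\ref{lem:pairs} to \(A[\sigma]\) shows that \(\mu\) is an equivalence.

By \eqref{eq:beta} and the definition of the lift,
\[ \q_A[\sigma^{.A}] = \q_{A[\sigma]} \tr (\cc^{-1} \cdot A[\beta]^{-1} \cdot \cc) = \q_{A[\sigma]} \tr A\{\beta^{-1}\}. \]
Thus \(\tm(\fP_{\sigma,A}) = \q_{A[\sigma]}\), and \(\mu(\fP_{\sigma,A}) = \ext{\p,\q} = \id\).
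\end{proof}

\section{2-Coherence for Type Substitution}\label{sec:coherence}

\subsection{Type coherence}

The next definition is condition (B) of the introduction~\cite[Definitions 4.1.8, 4.1.9]{chen}.
Every 2-coherent wild cwf satisfies it by definition.

\begin{definition}[Type-coherent wild cwfs]
A wild cwf is \emph{type-coherent} if it has \emph{type triangulators}
\begin{equation}\label{eq:triangle}
A[\lambda] = \cc \cdot \ii[f], \qquad A[\rho] = \cc \cdot \ii
\end{equation}
for all \(A\) and \(f\), in \(A[\id\,f] = A[f]\) and \(A[f\,\id] = A[f]\) respectively, and \emph{type pentagonators}
\begin{equation}\label{eq:pentagon}
A[\alpha^{-1}] \cdot \cc \cdot \cc[f] = \cc \cdot \cc
\end{equation}
for all \(A\), \(f\), \(g\) and \(h\), in \(A[h(gf)] = A[h][g][f]\).
\end{definition}

From here until the end of Section~\ref{sec:comprehension}, \(\C\) is a type-coherent wild cwf.
The following lemma is the only place where the coherators are invoked.

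\begin{lemma}[Actions of composite squares]\label{lem:paths}
Let \(\gamma : fu = gv\) and \(\delta : hw = uk\), let \(m\) be a morphism into the source of \(u\), and let \(A\) be a type over the codomain of \(g\).
Then
\begin{enumerate}
\item[(a)] \(A\{\gamma \pre m\} = \cc \cdot A\{\gamma\}[m] \cdot \cc^{-1}\) \quad in \(A[f][um] = A[g][vm]\);
\item[(b)] \(A\{\delta \mid \gamma\} = \cc[w] \cdot A[f]\{\delta\} \cdot A\{\gamma\}[k] \cdot \cc^{-1}\) \quad in \(A[fh][w] = A[g][vk]\);
\item[(c)] \(A\{\lambda \cdot \rho^{-1}\} = \ii[g] \cdot \ii^{-1}\) \quad in \(A[\id][g] = A[g][\id]\).
\end{enumerate}
\end{lemma}
\begin{proof}
Since \(A\{-\}\) is \(A[-]\) conjugated by \(\cc\), it preserves concatenations and inverses.
For any 2-cell \(\epsilon\) and any associator \(\alpha : (fu)m = f(um)\), we have
\[ A\{\epsilon * m\} = A[\epsilon][m], \qquad A\{f * \epsilon\} = A[f][\epsilon], \qquad A\{\alpha\} = \cc[m] \cdot \cc^{-1}. \]
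The first two equations hold by induction on \(\epsilon\), and the third is a rearrangement of \eqref{eq:pentagon}.
Applying them factor by factor to \(\gamma \pre m \equiv \alpha^{-1} \cdot (\gamma * m) \cdot \alpha\) gives
\[ A\{\gamma \pre m\} = \cc \cdot \underbrace{\cc[m]^{-1} \cdot A[\gamma][m] \cdot \cc[m]}_{A\{\gamma\}[m]} {}\cdot \cc^{-1}. \]
Applying them, together with (a), to \(\delta \mid \gamma \equiv \alpha \cdot (f * \delta) \cdot (\gamma \pre k)\) gives
\[ A\{\delta \mid \gamma\} = \cc[w] \cdot \underbrace{\cc^{-1} \cdot A[f][\delta] \cdot \cc}_{A[f]\{\delta\}} {}\cdot A\{\gamma\}[k] \cdot \cc^{-1}. \]
Finally, \(A\{\lambda \cdot \rho^{-1}\} = (\cc^{-1} \cdot A[\lambda]) \cdot (A[\rho]^{-1} \cdot \cc) = \ii[g] \cdot \ii^{-1}\) by \eqref{eq:triangle}.
\end{proof}

\subsection{Computing terms}

\begin{corollary}[Terms of composite squares]\label{cor:terms}
Let \(\fS \equiv (u,v,\gamma)\) be a square on \((\sigma,\p_A)\), let \(m\) be a morphism into its source, and let \(\fQ \equiv (w,k,\delta)\) be a square on \((\tau,\p_{A[\sigma]})\).
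Then
\begin{enumerate}
\item[(a)] \(\tm(\fS \pre m) = \tm(\fS)[m] \tr \cc^{-1}\) \quad in \(\Tm\,A[\sigma][um]\);
\item[(b)] \(\tm(\fQ \mid \fP_{\sigma,A}) = \tm(\fQ) \tr \cc[w]^{-1}\) \quad in \(\Tm\,A[\sigma\tau][w]\);
\item[(c)] \(\tm(\fI_{\p_A}) = \q_A \tr \ii[\p_A]^{-1}\) \quad in \(\Tm\,A[\id][\p_A]\).
\end{enumerate}
\end{corollary}
\begin{proof}
Insert the corresponding part of Lemma~\ref{lem:paths} into the definition of \(\tm\).
In each case the first factor of the inverted path is absorbed by \eqref{eq:term}, which says that \(\q[vm] \tr \cc = \q[v][m]\) and \(\q[\id] \tr \ii = \q\).
This proves (c).
For (a), by \eqref{eq:transport},
\[ \tm(\fS \pre m) = \q_A[v][m] \tr \big(A\{\gamma\}^{-1}[m] \cdot \cc^{-1}\big) = \tm(\fS)[m] \tr \cc^{-1}. \]
For (b), by \eqref{eq:transport} and then \(\tm(\fP_{\sigma,A}) = \q_{A[\sigma]}\),
\begin{align*}
\tm(\fQ \mid \fP_{\sigma,A})
&= \q_A[\sigma^{.A}][k] \tr \big(A\{\beta^{-1}\}^{-1}[k] \cdot A[\sigma]\{\delta\}^{-1} \cdot \cc[w]^{-1}\big) \\
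&= \tm(\fP_{\sigma,A})[k] \tr \big(A[\sigma]\{\delta\}^{-1} \cdot \cc[w]^{-1}\big) \\
&= \tm(\fQ) \tr \cc[w]^{-1}. \qedhere
\end{align*}
\end{proof}

\section{Context Comprehension in Type-Coherent Wild Cwfs}\label{sec:comprehension}

Throughout this section \(\Theta \xrightarrow{\tau} \Gamma \xrightarrow{\sigma} \Delta\) are substitutions and \(A : \Ty\,\Delta\).

\subsection{The universal property of substitution squares}

\begin{theorem}[Substitution is pullback]\label{thm:pullback}
The square \(\fP_{\sigma,A}\) is a pullback.
\end{theorem}
\begin{proof}
For \(m : \C(X,\Gamma.A[\sigma])\), Corollary~\ref{cor:terms}(a) and Lemmas~\ref{lem:mu} and \ref{lem:pairs} give
\[ \mu(\fP_{\sigma,A} \pre m) = \ext{\p m,\ \q[m] \tr \cc^{-1}} = m. \]
Since \(\mu\) is an equivalence, so is \(\fP_{\sigma,A} \pre {-}\).
\end{proof}

\subsection{Functoriality}

\begin{lemma}[Recognizing substitution squares]\label{lem:recognize}
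Let \(B : \Ty\,\Gamma\) and \(e : A[\sigma] = B\).
If a square \(\fS \equiv (\p_B,v,\gamma) : \Sq_{\sigma,\p_A}(\Gamma.B)\) satisfies \(\tm(\fS) = \q_B \tr e[\p_B]^{-1}\), then
\[ (\Gamma.A[\sigma],\ \fP_{\sigma,A}) = (\Gamma.B,\ \fS) \quad\text{in } \Sq(\sigma,\p_A). \]
\end{lemma}
\begin{proof}
As \(B\), \(v\) and \(\gamma\) are arbitrary, by path induction we may take \(B \equiv A[\sigma]\) and \(e \equiv \refl\).
Then \(\mu(\fS) = \ext{\p,\q} = \mu(\fP_{\sigma,A})\), and \(\mu\) is an equivalence.
\end{proof}

\begin{theorem}[Functoriality of substitution squares]\label{thm:functorial}
The equality types
\begin{align}
(\Delta.A[\id],\ \fP_{\id,A}) &= (\Delta.A,\ \fI_{\p_A}) && \text{in } \Sq(\id,\p_A), \label{eq:split-id}\\
(\Theta.A[\sigma\tau],\ \fP_{\sigma\tau,A}) &= (\Theta.A[\sigma][\tau],\ \fP_{\tau,A[\sigma]} \mid \fP_{\sigma,A}) && \text{in } \Sq(\sigma\tau,\p_A) \label{eq:split-comp}
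\end{align}
are inhabited, and all four squares are pullbacks.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:terms}(c) and (b), and Lemma~\ref{lem:mu},
\[ \tm(\fI_{\p_A}) = \q \tr \ii[\p]^{-1}, \qquad \tm(\fP_{\tau,A[\sigma]} \mid \fP_{\sigma,A}) = \q \tr \cc[\p]^{-1}. \]
Apply Lemma~\ref{lem:recognize} to the substitution \(\id\) with \(e \defeq \ii\), and to the substitution \(\sigma\tau\) with \(e \defeq \cc\).
The left hand squares are pullbacks by Theorem~\ref{thm:pullback}, and hence so are the right hand squares, by transport along the equalities just obtained.
\end{proof}

\subsection{Split wild cwfs}

The following is the condition of~\cite[Definition 6.2.2]{chen}.
By Theorem~\ref{thm:functorial} it makes sense for every type-coherent wild cwf.

\begin{definition}[Split wild cwfs]
We call \(\C\) \emph{coherently split} if the types \eqref{eq:split-id} and \eqref{eq:split-comp} of equalities of pullbacks are contractible for all \(A\), \(\sigma\) and \(\tau\).
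\end{definition}

For a context \(E\), denote the fiber of \(\idd\) over the identity by
\[ K(E) \defeq \sum_{e : E = E} (\idd(e) = \id_E). \]

\begin{theorem}[Criterion for splitting]\label{thm:split}
A type-coherent wild cwf is coherently split if and only if \(K(\Delta.A)\) is contractible for all \(\Delta\) and \(A : \Ty\,\Delta\).
\end{theorem}
\begin{proof}
Put \(E \defeq \Gamma.A[\sigma]\).
Summing Lemma~\ref{lem:mu} over \(X\) gives an equivalence
\[ \Sq(\sigma,\p_A) \simeq \sum_{X : \C_0} \C(X,E) \]
that takes \((E,\fP_{\sigma,A})\) to \((E,\id)\).
On the right hand side,
\[ \big((X,m) = (E,\id)\big) \ \simeq \sum_{e : X = E} (m \tr e = \id) \ \simeq \sum_{e : X = E} (\idd(e) = m), \]
where \(m\) is transported in \(\C(-,E)\) and the second equivalence holds by induction on \(e\).
Hence the loop space of \(\Sq(\sigma,\p_A)\) at \((E,\fP_{\sigma,A})\) is equivalent to \(K(E)\).

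An inhabited identity type is equivalent to the loop space at its left endpoint.
By Theorem~\ref{thm:functorial}, the types \eqref{eq:split-id} and \eqref{eq:split-comp} are therefore equivalent to \(K(\Delta.A[\id])\) and \(K(\Theta.A[\sigma\tau])\).
This shows that the condition is sufficient.
It is also necessary, since \(A[\id] = A\).
\end{proof}

Chen's theorem now follows.

\begin{corollary}[Split comprehension]\label{cor:main}
A type-coherent wild cwf whose category of contexts is set-level or univalent is coherently split.
In particular, this holds for 2-coherent wild cwfs.
\end{corollary}
\begin{proof}
We show that every \(K(E)\) is contractible.
If \(\C\) is set-level, then \(K(E)\) is a proposition, and it contains \((\refl,\refl)\).
If \(\C\) is univalent, then \(\idd\) is an equivalence followed by a first projection, so that \(K(E) \simeq \Sect(\id) \times \Retr(\id)\).
By \(\lambda\) and \(\rho\) respectively, both factors are equivalent to the singleton \(\sum_{s : \C(E,E)} (s = \id)\).
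\end{proof}

\section{Discussion}

We have obtained the pullback, functoriality and splitting results of~\cite{chen} from one equivalence (Lemma~\ref{lem:mu}) and one coherence calculation (Lemma~\ref{lem:paths}).
There are three sources of simplification.
First, once \(\mu\) is known to be an equivalence, it suffices to check \(\mu(\fP \pre m) = m\).
The converse equation \(\fP \pre \mu(\fS) = \fS\), whose direct proof uses the coherators for context extension, then holds automatically.
Second, the composition law becomes an equation between terms, and the diagram of eighteen cells gives way to Lemma~\ref{lem:paths}(b).
Third, the pasted and identity squares are shown to be \emph{equal} to known pullbacks, and their loop spaces are read off from \(\mu\).
Chen's pasting and uniqueness theorems for general pullbacks, which are of independent interest, are thus neither used nor reproved.

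Type coherence places no constraint on the category of contexts.
Indeed, any wild category with a terminal object becomes a type-coherent wild cwf if we take all \(\Ty\,\Delta\) and \(\Tm\,A\) to be the unit type, and set \(\Delta.A \defeq \Delta\), \(\p \defeq \id\), \(\ext{\sigma,a} \defeq \sigma\) and \(\beta \defeq \lambda\).
The same construction shows that splitting needs some hypothesis beyond coherence.
Let the objects form a pointed type \(T\), and let every hom-type be the unit type.
The resulting cwf is 2-coherent and has \(K(x) \simeq (x = x)\), so by Theorem~\ref{thm:split} it is coherently split exactly when \(T\) is a set.

Finally, the criterion of Theorem~\ref{thm:split} holds whenever \(\idd\) is an embedding.
For 1-categories, this common weakening of the set-level and univalent conditions is called \emph{preunivalence} in the agda-unimath library~\cite{unimath}.

\begin{thebibliography}{AKX26}

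\bibitem[AKX26]{akx}
Thorsten Altenkirch, Ambrus Kaposi and Szumi Xie.
The groupoid-syntax of type theory is a set.
In \emph{CSL 2026}, LIPIcs 363, 2026. arXiv:2509.14988.

\bibitem[ALV18]{alv}
Benedikt Ahrens, Peter LeFanu Lumsdaine and Vladimir Voevodsky.
Categorical structures for type theory in univalent foundations.
\emph{Logical Methods in Computer Science} 14(3:18), 2018.

\bibitem[AU]{unimath}
Egbert Rijke, Elisabeth Stenholm, Jonathan Prieto-Cubides, Fredrik Bakke and others.
\emph{The agda-unimath library}.
\url{https://github.com/UniMath/agda-unimath}.

\bibitem[Awo18]{awodey}
Steve Awodey.
Natural models of homotopy type theory.
\emph{Mathematical Structures in Computer Science} 28(2):241--286, 2018.

\bibitem[Che25]{chen}
Joshua Chen.
2-coherent internal models of homotopical type theory.
arXiv:2503.05790, 2025.

\bibitem[Dyb96]{dybjer}
Peter Dybjer.
Internal type theory.
In \emph{Types for Proofs and Programs (TYPES 1995)}, LNCS 1158, 120--134, 1996.

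\bibitem[Hof97]{hofmann}
Martin Hofmann.
Syntax and semantics of dependent types.
In \emph{Semantics and Logics of Computation}, 79--130. Cambridge University Press, 1997.

\bibitem[Jac93]{jacobs}
Bart Jacobs.
Comprehension categories and the semantics of type dependency.
\emph{Theoretical Computer Science} 107(2):169--207, 1993.

\bibitem[Kra21]{kraus}
Nicolai Kraus.
Internal \(\infty\)-categorical models of dependent type theory: towards 2LTT eating HoTT.
In \emph{LICS 2021}. arXiv:2009.01883.

\bibitem[NW26]{nw}
Niyousha Najmaei and Niels van der Weide.
A general construction of strict models in HoTT.
arXiv:2610.28370, 2026.

\bibitem[Uni13]{hott}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}
\end{document}
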